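\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\rss}{\mathcal{C}_{\mathrm{rss}}}
\newcommand{\ot}{\mathbin{\bar\otimes}}
\newcommand{\vc}{\mathcal{V}}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}

\title{A Short Proof of the Classification of Tensor Decompositions for Poly-Hyperbolic Group Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Santiago and Pant proved that if an icc group $\Gamma$ is a finite step extension by relatively strongly solid groups, then every tensor decomposition of $L(\Gamma)$ comes from a direct product decomposition of $\Gamma$. We give a short proof which uses no index theory for subfactors. The main observation is that a tensor factor which intertwines into $L(K)$, where $K\lhd\Gamma$ and both $K$ and $\Gamma/K$ are icc, is unitarily conjugate into $L(K)$ after an amplification. One can therefore run an induction with exact tensor decompositions at every stage. We also give a separate proof of the companion result on finite index subalgebras.
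\end{abstract}
\maketitle

\section{Introduction}

A II$_1$ factor is \emph{prime} if it is not a tensor product of two II$_1$ factors. Popa found the first examples \cite{Po83} and Ge the first separable ones \cite{Ge98}. Ozawa then proved primeness for the factors of all icc hyperbolic groups \cite{Oz03}, and Ozawa and Popa proved unique prime factorization for their tensor products \cite{OP03}.

For a group factor one can ask whether every tensor decomposition is already visible in the group. Drimbe, Hoff and Ioana showed that this is so for icc groups measure equivalent to products of non-elementary hyperbolic groups \cite{DHI16}. Chifan, de Santiago and Sucpikarnon treated many groups built from amalgamated free products \cite{CdSS17}. De Santiago and Pant \cite{dSP18} treated iterated extensions of relatively strongly solid groups, extending the primeness theorem of Chifan, Kida and Pant \cite{CKP14}. This note gives a simpler proof of the theorem of de Santiago and Pant.

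\subsection{Statement of the main results}

Let $\rss$ be the class of relatively strongly solid groups of \cite{CIK13}, recalled in Definition \ref{def:rss}. It contains all non-elementary hyperbolic groups \cite{PV12}. A group is an \emph{$n$-step extension} if it has a chain of normal subgroups with $n$ successive quotients, all in $\rss$. It belongs to $\Quot_n(\rss)$ if it is commensurable to an $n$-step extension.

\begin{main}[de Santiago and Pant]\label{A}
Let $\Gamma\in\Quot_n(\rss)$ be icc, and let $L(\Gamma)=P_1\ot P_2$ with $P_1,P_2$ II$_1$ factors. Then there are subgroups $\Gamma_1,\Gamma_2$, positive integers $n_1,n_2$, a unitary $u\in L(\Gamma)$ and $t>0$ such that
\begin{enumerate}
\item $\Gamma=\Gamma_1\times\Gamma_2$, $\Gamma_i\in\Quot_{n_i}(\rss)$ and $n_1+n_2=n$;
\item $P_1^t=uL(\Gamma_1)u^*$ and $P_2^{1/t}=uL(\Gamma_2)u^*$.
\end{enumerate}
\end{main}

Several variants of the definition of $\Quot_n$ occur in \cite{dSP18}. One may ask that the group itself be an $n$-step extension, or allow commensurability up to finite kernel, or ask that $n$ be minimal. We prove Theorem \ref{A} under each of these conventions.

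In \cite{dSP18}, Theorem \ref{A} is deduced from a statement about finite index subalgebras. We do not need that statement, but we reprove it in Section \ref{sec:index} in the following form. Section \ref{sec:closing} compares the two formulations.

\begin{main}\label{B}
Let $\Gamma\in\Quot_n(\rss)$ be icc, and let $P_1,\dots,P_k\subset pL(\Gamma)p$ be commuting II$_1$ factors generating a subfactor of finite index. Then
\begin{enumerate}
\item $\Gamma$ has a finite index subgroup $\Sigma_1\times\dots\times\Sigma_k$, with $\Sigma_i\in\Quot_{n_i}(\rss)$ icc and $\sum n_i=n$;
\item there are nonzero projections $p_i\in P_i$ and $q_i\in L(\Sigma_i)$, finite index embeddings $\theta_i:p_iP_ip_i\to q_iL(\Sigma_i)q_i$, and a nonzero partial isometry $v\in L(\Gamma)$ with $(\theta_1\otimes\dots\otimes\theta_k)(x)v=vx$ for all $x\in p_1P_1p_1\ot\cdots\ot p_kP_kp_k$.
\end{enumerate}
\end{main}

Unique prime factorization follows from Theorem \ref{A} alone.

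\begin{mcor}\label{C}
Let $\Gamma_1,\dots,\Gamma_k,\Lambda_1,\dots,\Lambda_l\in\bigcup_n\Quot_n(\rss)$ be icc groups with prime group factors. If $L(\Gamma_1\times\dots\times\Gamma_k)\cong L(\Lambda_1\times\dots\times\Lambda_l)$, then $k=l$ and, after a permutation, each $L(\Gamma_i)$ is isomorphic to an amplification of $L(\Lambda_i)$.
\end{mcor}

\subsection{Comments on the Proof}

We start as in \cite{CKP14,dSP18}. Relative strong solidity, applied through the comultiplication of \cite{CIK13}, shows that one of the factors, say $P_1$, intertwines into $L(K)$ for a normal subgroup $K$ of smaller length.

From this, \cite{dSP18} extracts a tensor product of finite index in a corner of $L(K)$. Its induction must then carry finite index inclusions along. It recovers commuting subgroups using downward basic constructions and Claims 4.7--4.12 of \cite{CdSS15}, and finally removes the finite index by the argument of \cite[Theorem 4.14]{CdSS15}. The results on group factors in \cite{DHI16,CdSS17} also pass through commensurable subgroups or subalgebras.

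We avoid these steps by choosing $K$ so that $\Gamma/K$ is icc. The comultiplication $L(\Gamma)\to L(\Gamma)\ot L(\Gamma/K)$ then has irreducible image, and this turns the intertwining into an inclusion $P_1\subset L(K)$ (Proposition \ref{prop:key}). By Ge's splitting theorem, $P_1$ is a tensor factor of $L(K)$. By induction it is the algebra of a subgroup. A subgroup whose algebra is a tensor factor is easily seen to be a direct factor (Lemma \ref{lem:direct}).

The closest precedent is \cite[Theorem 3.4]{CdSS17}, on amalgamated free products of factors; compare also \cite[Proposition 12]{OP03}. From it we take the plan of passing to the central support of an intertwiner, placing that projection in the smaller algebra, and applying Ge's theorem. There the projection is located using the control of relative commutants available in amalgamated free products. Locating it by the comultiplication is the step which appears to be new. The use of virtual centralizers comes from \cite{CdSS15}.

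\section{Preliminaries}

Groups are countable, icc groups are nontrivial, and tracial von Neumann algebras have separable predual. The canonical unitaries of $L(\Gamma)$ are denoted $u_\gamma$. For $\Sigma\leqslant\Gamma$, the \emph{virtual centralizer} $\vc_\Gamma(\Sigma)$ is the group of elements of $\Gamma$ that commute with a finite index subgroup of $\Sigma$. Comparing Fourier coefficients gives
\begin{equation}\label{eq:vc}
L(\Sigma)'\cap L(\Gamma)\subset L(\vc_\Gamma(\Sigma)).
\end{equation}
The group $\vc_\Gamma(\Gamma)$ is amenable and characteristic in $\Gamma$. A nontrivial group $\Gamma$ is icc exactly when $\vc_\Gamma(\Gamma)$ is trivial, and then so is $\vc_\Gamma(\Gamma_0)$ for every finite index subgroup $\Gamma_0$.

\subsection{Tensor Decompositions}

Let $M$ be a II$_1$ factor and let $pMp=P\ot Q$ with $P,Q$ II$_1$ factors. Given $s,t>0$ with $st\,\tau(p)\le1$, choose projections $e\in M_k(P)$ and $f\in M_k(Q)$ of non-normalized traces $s$ and $t$. Choose also a partial isometry $w\in M_{1,k^2}(M)$ with $w^*w=e\otimes f$. Conjugating $eM_k(P)e\ot fM_k(Q)f$ by $w$ gives a tensor decomposition $P^s\ot Q^t$ of a corner of $M$. We call it an \emph{amplification} of $P\ot Q$.

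By comparison of projections, $s$ and $t$ determine this decomposition up to unitary conjugacy, and the exponents multiply under iteration. So being an amplification is an equivalence relation. Part (2) of Theorem \ref{A} says that $L(\Gamma_1)\ot L(\Gamma_2)$ is an amplification of $P_1\ot P_2$.

\begin{thrm}[\cite{Ge96,GK96}]\label{thm:Ge}
If $P$ is a factor and $P\subset S\subset P\ot Q$ are von Neumann algebras, then $S=P\ot(S\cap Q)$.
\end{thrm}

\begin{lemma}\label{lem:direct}
Let $\Sigma\leqslant\Gamma$ be an icc subgroup and suppose $L(\Gamma)=L(\Sigma)\ot Q$. Then $\Gamma=\Sigma\times\Omega$ for a subgroup $\Omega$ with $L(\Omega)=Q$.
\end{lemma}

\begin{proof}
Put $\Omega=\vc_\Gamma(\Sigma)$. Then $Q\subset L(\Omega)$ by \eqref{eq:vc}, and $\Sigma\cap\Omega=1$ since $\Sigma$ is icc. Hence $E_{L(\Omega)}(xy)=\tau(x)y\in Q$ for $x\in L(\Sigma)$ and $y\in Q$. These products span a dense subspace of $L(\Gamma)$, so $L(\Omega)=Q$. Thus $\Omega$ commutes with $\Sigma$, and $L(\Sigma\times\Omega)=L(\Gamma)$ forces $\Sigma\times\Omega=\Gamma$.
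\end{proof}

\subsection{Relative Amenability}

Let $B\subset M$ be tracial von Neumann algebras, and let $\langle M,e_B\rangle$ be the basic construction, with its semifinite trace $\Tr$. A subalgebra $P\subset pMp$ is \emph{amenable relative to $B$} if $p\langle M,e_B\rangle p$ carries a $P$-central positive functional which equals $\tau$ on $pMp$ \cite{OP07}. This holds whenever $P$ is amenable. The relation is transitive \cite[Proposition 2.4]{OP07}, and an algebra with a finite orthonormal basis over $B$ is amenable relative to $B$.

\section{Popa's intertwining techniques}

\begin{thrm}[Popa, \cite{Po03}]\label{thm:Popa}
For tracial von Neumann algebras $P\subset pMp$ and $B\subset M$, the following are equivalent.
\begin{enumerate}
\item There are projections $e\in P$, $q\in B$, a normal unital $*$-homomorphism $\theta:ePe\to qBq$, and a nonzero partial isometry $v\in qMe$ with $\theta(x)v=vx$ for all $x\in ePe$.
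\item No sequence of unitaries $u_n\in P$ satisfies $\|E_B(xu_ny)\|_2\to0$ for all $x,y\in M$.
\item $P'\cap p\langle M,e_B\rangle p$ contains a nonzero projection of finite trace.
\end{enumerate}
\end{thrm}

We then write $P\prec B$. If $M=B\rtimes G$, then $P\not\prec B$ means that $P$ contains a sequence of unitaries whose Fourier coefficients all tend to $0$ in $\|\cdot\|_2$. We also use \cite[Corollary F.14]{BO08}: if $P\not\prec B$, then $A\not\prec B$ for some abelian subalgebra $A\subset P$.

The next lemma is a variant of the intersection arguments of \cite[Section 2]{Va10}. It is needed only because $\Gamma$ may be merely commensurable to an extension.

\begin{lemma}\label{lem:core}
Let $\Gamma$ be icc and $L(\Gamma)=P\ot Q$. Let $N\leqslant\Gamma$ have finitely many conjugates $N_1,\dots,N_m$, and put $N^\circ=\bigcap N_j$. If $P\prec L(N)$, then $P\prec L(N^\circ)$.
\end{lemma}

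\begin{proof}
Put $M=L(\Gamma)$ and $\mathcal M=\langle M,e_{L(N)}\rangle\subset B(\ell^2\Gamma)$. Let $f\ne0$ be the supremum of the finite trace projections in $P'\cap\mathcal M$. Both $P'\cap\mathcal M$ and $\Tr$ are preserved by conjugation with unitaries of $P$ or $Q$. They are also preserved by right translations from the normalizer $\Gamma_0$ of $N$, which has finite index. So $f$ commutes with $M$ and with these translations. Hence $f\in J(L(\Gamma_0)'\cap M)J=\C$, and $f=1$.

For $S\subset\Gamma$ let $p_S$ be the projection onto $\ell^2(S)$. Given $\varepsilon>0$, choose a finite trace projection $e\in P'\cap\mathcal M$ with $\|(1-e)\delta_1\|<\varepsilon$. Then choose a finite set $F\subset\Gamma$ with $\Tr(e(1-p_{FN}))<\varepsilon^2$. Since $\|T\delta_1\|^2\le\Tr(T^*T)$ for $T\in\mathcal M$, every unitary $u\in P$ satisfies
\[
\|(1-p_{FN})u\delta_1\|\le\|u(1-e)\delta_1\|+\|(1-p_{FN})eu\delta_1\|<2\varepsilon .
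\]
We have $P\prec L(N_j)$ for every $j$, so we can apply this to each $N_j$ with $\varepsilon=1/(4m)$, obtaining finite sets $F_j$. The set $S=\bigcap F_jN_j$ is a finite union of cosets of $N^\circ$, and $\|p_Su\delta_1\|\ge1/2$ for all unitaries $u\in P$. By Theorem \ref{thm:Popa}(2), $P\prec L(N^\circ)$.
\end{proof}

\section{Relative Strong Solidity and Finite Step Extensions}

\begin{defn}[\cite{CIK13,CKP14}]\label{def:rss}
An inclusion $B\subset M$ \emph{satisfies the dichotomy} if, whenever $P\subset pMp$ is amenable relative to $B$, either $P\prec B$ or $\mathcal N_{pMp}(P)''$ is amenable relative to $B$. A non-amenable exact group $G$ belongs to $\rss$ if $B\subset B\rtimes G$ satisfies the dichotomy for every trace preserving action of $G$.
\end{defn}

The following facts are routine. Closure under commensurability is stated without proof in \cite{CKP14}, by analogy with \cite{VV14}, so we include the argument.

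\begin{lemma}\label{lem:rss}
Let $G\in\rss$.
\begin{enumerate}
\item Amenable normal subgroups of $G$ are finite. Infinite subgroups of $G$ have amenable centralizers.
\item The class $\rss$ contains the non-amenable subgroups of $G$, the groups containing $G$ with finite index, and the quotients of $G$ by finite normal subgroups.
\end{enumerate}
In particular, every normal subgroup of $G$ is finite or belongs to $\rss$.
\end{lemma}

\begin{proof}
(1) Let $A\leqslant G$ be infinite. Apply the dichotomy for $\C\subset L(G)$ to $L(A)$ if $A$ is amenable and normal, and to a diffuse abelian subalgebra of $L(A)$ in general.

(2) All three operations preserve exactness. For the dichotomy we use two observations.

(i) \emph{Let $H\leqslant H_1$, let $H_1$ act on $B_1$, and let $B\subset B_1$ be $H$-invariant. Then the dichotomy passes from $B_1\subset M_1=B_1\rtimes H_1$ to $B\subset M=B\rtimes H$.} Indeed, for $P\subset pMp$, the Fourier coefficient criterion shows that $P\prec B$ in $M$ if and only if $P\prec B_1$ in $M_1$. The two notions of relative amenability also agree. In one direction, compose the central functional with compression to $L^2(M)$, which maps $\langle M_1,e_{B_1}\rangle$ to $\langle M,e_B\rangle$, is $M$-bimodular and extends $E_M$. In the other, compose it with the embedding $T\mapsto T\otimes1$ given by
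\[
L^2(M_1)=L^2(M)\otimes_B\bigoplus_{Hs\in H\backslash H_1}L^2(B_1)u_s .
\]

(ii) \emph{If $B\subset B_1\subset M$ and $B_1$ has a finite orthonormal basis $(a_i)$ over $B$, then the dichotomies for $B$ and for $B_1$ are equivalent.} The two intertwining conditions agree because $E_{B_1}(x)=\sum a_iE_B(a_i^*x)$. The two amenability conditions agree by transitivity.

If $H\leqslant G$ acts on $B$, apply (i) to the co-induced action of $G$ on $B^{\otimes G/H}$.

If $[H:G]=m$ and $H$ acts on $B$, put $B_1=B\otimes\ell^\infty(H/G)$. Then $B_1\rtimes H\cong M_m(B)\rtimes G$, with $B_1$ corresponding to the diagonal of $M_m(B)$. Apply (ii) and then (i).

If $F\lhd G$ is finite and $G/F$ acts on $B$, then $B\subset B\rtimes(G/F)$ is the direct summand of $B\rtimes F\subset B\rtimes G$ given by the central projection $|F|^{-1}\sum_{g\in F}u_g$. Apply (ii).
\end{proof}

We run the induction in a class slightly larger than $\bigcup_n\Quot_n(\rss)$.

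\begin{defn}
A \emph{series} for $\Gamma$ is a subnormal chain $\Gamma=\Lambda_0\rhd\Lambda_1\rhd\dots\rhd\Lambda_r=1$ whose quotients are finite or in $\rss$. Its \emph{rank} is the number of infinite quotients.
\end{defn}

\begin{lemma}\label{lem:series}
Let $\Gamma$ be icc.
\begin{enumerate}
\item If $(\Lambda_j)$ is a series for $\Gamma$ and $1\ne K\lhd\Gamma$, then $(K\cap\Lambda_j)$ is a series for $K$, and $K$ is icc.
\item If $\Gamma$ is commensurable up to finite kernel to an $n$-step extension, then all sufficiently small finite index subgroups of $\Gamma$ are $n$-step extensions. In particular, $\Gamma$ has a series.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each quotient of $(K\cap\Lambda_j)$ is a normal subgroup of the corresponding quotient of $(\Lambda_j)$, so Lemma \ref{lem:rss} shows that we have a series. The same applies to the amenable normal subgroup $\vc_K(K)$ of $\Gamma$, and all quotients of its series must be finite. Thus $\vc_K(K)$ is finite, hence trivial because $\Gamma$ is icc.

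(2) By Lemma \ref{lem:rss}(2), $n$-step extensions are preserved by passing to finite index subgroups and to quotients by finite normal subgroups. Finite index subgroups of $\Gamma$ are icc and so have no nontrivial finite normal subgroups. Hence one of them is an $n$-step extension, and so is each of its finite index subgroups. Among these is one which is normal in $\Gamma$, and this gives a series.
\end{proof}

\subsection{Direct Product Decompositions}

\begin{prop}\label{prop:length}
Let $\Gamma=\Gamma_1\times\Gamma_2\in\Quot_n(\rss)$ with $\Gamma_1,\Gamma_2$ icc. Then $\Gamma_i\in\Quot_{n_i}(\rss)$ for positive integers with $n_1+n_2=n$. This holds under each convention for $\Quot_n$.
\end{prop}

\begin{proof}
First suppose that $\Gamma$ has normal subgroups $\Gamma=N_0\geqslant\dots\geqslant N_n=1$ with $G_j=N_{j-1}/N_j\in\rss$. The images $A_j^i$ of $N_{j-1}\cap\Gamma_i$ in $G_j$, for $i=1,2$, are commuting normal subgroups. By Lemma \ref{lem:rss}(1), at most one of them is infinite. For $x,y\in N_{j-1}$ with $y=y_1y_2$ and $y_i\in\Gamma_i$, we have $[x,y]=[x,y_1][x,y_2]$ and $[x,y_i]\in N_{j-1}\cap\Gamma_i$. So $G_j/A_j^1A_j^2$ is abelian. As $G_j$ is non-amenable, exactly one of $A_j^1,A_j^2$ is infinite.

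Let $n_i$ be the number of $j$ with $A^i_j$ infinite, so that $n_1+n_2=n$. The chain $(N_j\cap\Gamma_i)_j$ has quotients $A_j^i$. Keep only $\Gamma_i$ and those terms $N_j\cap\Gamma_i$ for which $A_j^i$ is infinite. Each new quotient contains an infinite $A_j^i$ with finite index, so it lies in $\rss$. The last term kept is a finite normal subgroup of $\Gamma_i$, hence trivial. Thus $n_i\ge1$ and $\Gamma_i$ is an $n_i$-step extension.

If $\Gamma$ is only commensurable (up to finite kernel) to an $n$-step extension, apply this to a finite index subgroup $\Gamma_1'\times\Gamma_2'$ with $\Gamma_i'\leqslant\Gamma_i$, given by Lemma \ref{lem:series}(2). Finally, if $n$ is minimal then so are $n_1$ and $n_2$, since a product of an $m_1$-step and an $m_2$-step extension is an $(m_1+m_2)$-step extension.
\end{proof}

\section{Proof of the Main Theorem}

The first step is the argument of \cite{CIK13,CKP14} and \cite[Proposition 6.2]{dSP18}. We use an induced representation in order to allow a finite index subgroup.

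\begin{lemma}\label{lem:dich}
Let $N\lhd\Gamma_0\leqslant\Gamma$ with $[\Gamma:\Gamma_0]=m<\infty$ and $G=\Gamma_0/N\in\rss$. If $M=L(\Gamma)=P\ot Q$, then $P\prec L(N)$ or $Q\prec L(N)$.
\end{lemma}

\begin{proof}
Coset representatives $t_1,\dots,t_m$ for $\Gamma/\Gamma_0$ identify $\ell^2(\Gamma/N)$ with $\C^m\otimes\ell^2(G)$. The quasi-regular representation $\pi$ of $\Gamma$ commutes with right translation by $G$, so it takes values in $M_m(L(G))$. Put $B=M\otimes M_m(\C)$, and define a trace preserving embedding
\[
\Phi:M\to B\ot L(G),\qquad \Phi(u_\gamma)=u_\gamma\otimes\pi(\gamma).
\]
The inclusion $B\subset B\ot L(G)$ comes from the trivial action of $G$, so it satisfies the dichotomy.

Suppose that neither $P$ nor $Q$ intertwines into $L(N)$. The $(i,j)$ entry of the Fourier coefficient of $\Phi(x)$ at $\gamma N\in G$ is the part of $x$ supported on $t_i\gamma Nt_j^{-1}$. Hence $\Phi(P)\not\prec B$ and $\Phi(Q)\not\prec B$. Choose an abelian $A\subset\Phi(P)$ with $A\not\prec B$. The dichotomy for $A$ shows that $\Phi(Q)$ is amenable relative to $B$. The dichotomy for $\Phi(Q)$ then shows that $\Phi(P\vee Q)=\Phi(M)$ is amenable relative to $B$.

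So there is a $\Phi(M)$-central state on $\langle B\ot L(G),e_B\rangle=M\ot B(\ell^2(\Gamma/N))$. Its restriction to $\ell^\infty(\Gamma/N)$ is a $\Gamma$-invariant mean, which gives mass $1/m$ to $\Gamma_0/N$. Thus $G$ is amenable, a contradiction.
\end{proof}

The next proposition is the main point. It does not involve relative strong solidity.

\begin{prop}\label{prop:key}
Let $K\lhd\Gamma$, with $\Gamma$, $K$ and $G=\Gamma/K$ icc. Let $M=L(\Gamma)=P\ot Q$ with $P,Q$ II$_1$ factors. If $P\prec L(K)$, then there is an amplification $M=P^t\ot Q^{1/t}$ with $P^t\subset L(K)$.
\end{prop}

\begin{proof}
Take $\theta:ePe\to qL(K)q$ and $v$ as in Theorem \ref{thm:Popa}(1), and put
\[
D=\theta(ePe),\qquad R=D'\cap qMq,\qquad r=vv^*\in R .
\]
Since $v^*v$ commutes with $ePe$, we have $v^*v=e\otimes f$ for a projection $f\in Q$. Conjugation by $v$ carries $ePe\ot fQf$ onto $rMr=Dr\ot rRr$.

Let $z$ be the central support of $r$ in $R$. Then $Rz$ is a II$_1$ factor because $rRr$ is one. Write $z=\sum w_iw_i^*$ with partial isometries $w_i\in Rr$. For $x\in M$ we have $w_i^*xw_j\in rMr\subset D\vee R$. Therefore
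\[
zMz=Dz\ot Rz .
\]
Compressing by $r$ shows that this decomposition is an amplification of $P\ot Q$.

We claim that $z\in L(K)$. Consider the comultiplication
\[
\Delta:M\to M\ot L(G),\qquad\Delta(u_\gamma)=u_\gamma\otimes u_{\gamma K}.
\]
Since $\Gamma$ and $G$ are icc, every nontrivial element of $\Gamma\times G$ has infinitely many conjugates under the elements $(\gamma,\gamma K)$. So $\Delta(M)$ has trivial relative commutant in $M\ot L(G)$.

We have $\Delta(d)=d\otimes1$ for $d\in D$, and consequently $\Delta(R)\subset R\ot L(G)$. As $z$ commutes with $D$ and $R$, the projection $z\otimes1$ commutes with $\Delta(D\vee R)$, which contains $\Delta(zMz)$. Thus $(z\otimes1)\Delta(z)$ is a projection in
\[
\Delta(zMz)'\cap\Delta(z)\bigl(M\ot L(G)\bigr)\Delta(z)=\C\,\Delta(z).
\]
Since $(\mathrm{id}\otimes\tau)\Delta=E_{L(K)}$, its trace is $\|E_{L(K)}(z)\|_2^2>0$. Hence $\Delta(z)\le z\otimes1$, and equality holds because the traces agree. Applying $\mathrm{id}\otimes\tau$ gives $E_{L(K)}(z)=z$, as claimed.

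Now $Dz\subset zL(K)z$. Amplify $Dz\ot Rz$ by $1/\tau(z)$ in the first leg only. Since $L(K)$ is a II$_1$ factor, the partial isometry used for this can be taken with entries in $L(K)$. The result is a decomposition of $M$ whose first leg lies in $L(K)$.
\end{proof}

\begin{thrm}\label{thm:main}
Let $\Gamma$ be an icc group with a series, and let $L(\Gamma)=P\ot Q$ with $P,Q$ II$_1$ factors. Then $\Gamma=\Sigma\times\Omega$, where $L(\Sigma)\ot L(\Omega)$ is an amplification of $P\ot Q$.
\end{thrm}

\begin{proof}
We use induction on the rank of the series. There is no icc group of rank $0$. Let $G=\Gamma_0/N$ be the first infinite quotient. Then $\Gamma_0$ has finite index, so $N$ has finitely many conjugates. Let $N^\circ$ be their intersection. The statement is symmetric in $P$ and $Q$, so by Lemmas \ref{lem:dich} and \ref{lem:core} we may assume $P\prec L(N^\circ)$.

Let $K/N^\circ$ be the largest amenable normal subgroup of the non-amenable group $\Gamma/N^\circ$. Then $\Gamma/K$ is nontrivial and has no nontrivial amenable normal subgroup, so it is icc. As $P\prec L(K)$ and $P$ is diffuse, $K\neq1$. By Lemma \ref{lem:series}(1), $K$ is icc and inherits a series. That series has smaller rank, since the image of $K\cap\Gamma_0$ in $G$ is amenable and normal, hence finite.

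By Proposition \ref{prop:key} we may assume $P\subset L(K)$. By Theorem \ref{thm:Ge},
\[
L(K)=P\ot Q_0,\qquad Q_0=Q\cap L(K),
\]
and $Q_0$ is a factor. If $Q_0$ is a matrix algebra, then $L(K)\ot(Q_0'\cap Q)$ is an amplification of $P\ot Q$, and we put $\Sigma=K$. Otherwise, induction gives $K=\Sigma\times\Sigma'$ such that $L(\Sigma)\ot L(\Sigma')$ is an amplification of $P\ot Q_0$. The same projections and partial isometry define an amplification of $P\ot Q$ whose first leg is $L(\Sigma)$. In both cases Lemma \ref{lem:direct} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{lem:series}(2), $\Gamma$ has a series. Theorem \ref{thm:main} gives the decomposition $\Gamma=\Gamma_1\times\Gamma_2$ and part (2). Proposition \ref{prop:length} gives the rest of part (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Put $\Gamma=\prod\Gamma_i$. Iterating Theorem \ref{A} gives $\Gamma=\Sigma_1\times\dots\times\Sigma_l$, with $L(\Sigma_j)$ isomorphic to an amplification of $L(\Lambda_j)$. By primeness, all $\Gamma_i$ and $\Sigma_j$ are directly indecomposable. Since $\Gamma$ has trivial center, $\Gamma_i$ is the centralizer of $\prod_{i'\ne i}\Gamma_{i'}$. Centralizers split along any direct product, so $\Gamma_i=\prod_j(\Gamma_i\cap\Sigma_j)$. Thus each $\Gamma_i$ lies in some $\Sigma_j$. By symmetry the two decompositions coincide up to order.
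\end{proof}

\section{Finite Index Subalgebras}\label{sec:index}

Nothing above depends on this section. A tracial inclusion $S\subset M$ has \emph{finite index} if there is $c>0$ with $\|E_S(a)\|_2\ge c\|a\|_2$ for all $a\in M_+$. For II$_1$ factors this means finite Jones index \cite{PP86}. The property passes to intermediate algebras and to corners by projections of $S$. It implies $M\prec S$ \cite[Lemma 2.4]{CIK13}, and, when $M$ is a factor, that $S$ has atomic center \cite[Proposition 2.3]{CdSS17}. A bimodule over II$_1$ factors is \emph{bifinite} if its left and right dimensions are finite.

Step 1 below reproves \cite[Proposition 2.4]{CKP14}. Steps 2--4 take the place of the arguments that \cite{dSP18} draws from \cite{CdSS15}.

\begin{prop}\label{prop:index}
Let $\Gamma$ be an icc group with a series, let $P,Q$ be II$_1$ factors, and let $\mathcal H$ be a nonzero bifinite $(P\ot Q)$-$L(\Gamma)$-bimodule. Then $\Gamma$ has a finite index subgroup $\Sigma\times\Omega$, with $\Sigma,\Omega$ icc, such that $\mathcal H$ contains $\mathcal H_1\otimes\mathcal H_2$ for a nonzero bifinite $P$-$L(\Sigma)$-bimodule $\mathcal H_1$ and a nonzero bifinite $Q$-$L(\Omega)$-bimodule $\mathcal H_2$.
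\end{prop}

\begin{proof}
We use induction on the rank. Restricting to a finite index term of the series, we may assume that the first quotient $\Gamma/N$ is in $\rss$. Amplifying $P$, we may assume that $\mathcal H=L^2(M)$, where $P\ot Q\subset M=L(\Gamma)$ has finite index. The proof of Lemma \ref{lem:dich} still applies, because amenability relative to $B$ passes from $\Phi(P\vee Q)$ to $\Phi(M)$ by transitivity. So we may assume $P\prec L(N)$. Then $N$ is icc, with a series of smaller rank.

\emph{Step 1: descent to $N$.} Define $e,q,\theta,v,D,R,r$ as in Proposition \ref{prop:key}, with $N$ in place of $K$. Put $R_0=R\cap L(N)$, and let $E$ be the expectation of $qMq$ onto $D\vee R$. Since $E_{L(N)}(D\vee R)=D\vee R_0$, the map $E$ sends $qL(N)q$ onto $D\vee R_0$.

The inclusion $r(D\vee R)r\subset rMr$ is conjugate by $v$ to a corner of $P\vee(P'\cap M)\subset M$. So it has finite index, say with constant $c$. Put $h=E_{L(N)}(r)\in R_0$, and choose $\delta>0$ with $z=1_{[\delta,1]}(h)\ne0$. For positive $a\in zL(N)z$, the Kadison--Schwarz inequality gives $E_{L(N)}(rar)\ge hah$. Therefore
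\[
\|E(a)\|_2\ge\|E(rar)\|_2\ge c\|rar\|_2\ge c\|hah\|_2\ge c\delta^2\|a\|_2 .
\]
Thus $Dz\vee zR_0z\subset zL(N)z$ has finite index. Replacing $z$ by a minimal central projection of $zR_0z$, we may assume that $Q_0=zR_0z$ is a factor.

Now $zL^2(L(N))$ is a bifinite $(ePe\ot Q_0)$-$L(N)$-bimodule. The map $\xi\mapsto v^*\xi$ embeds it in $e\mathcal H$ as an $ePe$-$L(N)$-bimodule, since $\|v^*\xi\|^2=\langle h\xi,\xi\rangle\ge\delta\|\xi\|^2$. If $Q_0$ is finite dimensional, put $\Sigma=N$ and $\Sigma'=1$. Otherwise, let $\Sigma\times\Sigma'\leqslant N$ be given by induction. In either case $e\mathcal H$ contains a nonzero bifinite $ePe$-$L(\Sigma)$-bimodule. Hence $\mathcal H$ contains an irreducible bifinite $P$-$L(\Sigma)$-bimodule $\mathcal H_1$.

\emph{Step 2: $\Omega=\vc_\Gamma(\Sigma)$ commutes with $\Sigma$.} The group $\Omega\cap N$ meets $\Sigma\times\Sigma'$ in $\Sigma'$, so it contains $\Sigma'$ with finite index. Likewise $\widehat\Sigma=\vc_N(\Omega\cap N)$ contains $\Sigma$ with finite index. Hence $\Omega=\vc_\Gamma(\widehat\Sigma)$ is normalized by $\widehat\Sigma$. Conversely, $\Omega$ normalizes $N$ and $\Omega\cap N$, so it normalizes $\widehat\Sigma$.

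An element of $\widehat\Sigma\cap\Omega$ lies in $N$ and commutes with a finite index subgroup of $\Sigma\times\Sigma'$, so it is trivial. Two subgroups which normalize each other and intersect trivially commute. By \eqref{eq:vc}, it follows that $L(\Sigma)'\cap M=L(\Omega)$.

\emph{Step 3: $\Sigma\times\Omega$ has finite index.} The conjugate of $\mathcal H_1$ gives a finite index embedding $\psi:e'L(\Sigma)e'\to fPf$ and a nonzero partial isometry $w\in fMe'$ with $\psi(x)w=wx$. The image of $\psi$ and its relative commutant, which contains $Qf$, generate a finite index subalgebra of $fMf$. Compress by $ww^*$ and conjugate by $w^*$. This shows that a corner of $L(\Sigma)\vee(L(\Sigma)'\cap M)=L(\Sigma\times\Omega)$ has finite index in the corresponding corner of $M$.

Hence $L(\Gamma)\prec L(\Sigma\times\Omega)$, which forces $[\Gamma:\Sigma\times\Omega]<\infty$ \cite[Lemma 2.5]{DHI16}. Since $\Gamma$ is icc and $\Sigma\leqslant N$ has infinite index, $\Omega$ is icc.

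\emph{Step 4: the second bimodule.} Let $\mathcal H_2$ be the space of bounded $P$-$L(\Sigma)$-bimodular maps $\mathcal H_1\to\mathcal H$. By Schur's lemma it is a Hilbert space, with $\langle S,T\rangle=T^*S$. The algebras $Q$ and $L(\Omega)$ act on it by composition, and $\xi\otimes S\mapsto S\xi$ is a bimodular isometry $\mathcal H_1\otimes\mathcal H_2\to\mathcal H$. By Step 3, $\mathcal H$ is bifinite over $P\ot Q$ and $L(\Sigma\times\Omega)$. Dimensions multiply under tensor products, so $\mathcal H_2$ is bifinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Apply Proposition \ref{prop:index} to $\mathcal H=pL^2(L(\Gamma))$, with $P=P_1$ and $Q=P_2\ot\cdots\ot P_k$. The group $\Omega$ again has a series, so we can repeat the argument with $\mathcal H_2$. We obtain a finite index subgroup $\Sigma_1\times\dots\times\Sigma_k$ and an inclusion $\mathcal H_1\otimes\dots\otimes\mathcal H_k\subset\mathcal H$, where $\mathcal H_i$ is a nonzero bifinite $P_i$-$L(\Sigma_i)$-bimodule. Part (1) follows from Proposition \ref{prop:length}.

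For small nonzero $p_i\in P_i$ we have $p_i\mathcal H_i\cong q_iL^2(L(\Sigma_i))$, with left action given by a finite index embedding $\theta_i$. The vector $\xi\in\mathcal H$ corresponding to $q_1\otimes\dots\otimes q_k$ satisfies $x\xi=\xi(\theta_1\otimes\dots\otimes\theta_k)(x)$. Take $v$ from the polar decomposition of $\xi^*$.
\end{proof}

\section{Closing remarks}\label{sec:closing}

Theorem \ref{B} also covers commuting diffuse subalgebras which are not factors: cut first by a minimal central projection of the algebra they generate. Its conclusion conjugates the corners $p_iP_ip_i$ into $L(\Sigma_i)$ after cutting by the projection $v^*v$, which commutes with them. The statement in \cite{dSP18} does not display such a projection, but one is needed. For example, embed $L(\mathbb F_2)\ot L(\mathbb F_2)$ in $M_2(L(\mathbb F_2\times\mathbb F_2))$ by $x\otimes y\mapsto\mathrm{diag}(x\otimes y,y\otimes x)$. A diffuse subalgebra of either leg then has one summand in each coordinate copy of $L(\mathbb F_2)$, so it cannot be unitarily conjugated into just one of them.

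The two theorems give different criteria. For an icc group $\Gamma\in\Quot_n(\rss)$, Theorem \ref{A} says that $L(\Gamma)$ is prime exactly when $\Gamma$ is directly indecomposable. Theorem \ref{B} says that all finite index subfactors of $L(\Gamma)$ are prime exactly when $\Gamma$ is not commensurable to a product of infinite groups. The criterion by commensurability in \cite{dSP18} should be read in this second sense. The group $\mathbb F_2\wr\mathbb Z/2\mathbb Z$ separates the two: it contains $\mathbb F_2\times\mathbb F_2$ with index two, but no two of its nontrivial normal subgroups commute, so its factor is prime.

\end{document}
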